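\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cory}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{deff}{Definition}
\newtheorem*{quest}{Question}
\newtheorem*{conje}{Conjecture}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{SRM}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Recursive Spectra of Finite Covers of Algebraically Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews and Medvedev conjectured that a strongly minimal theory in a finite signature which satisfies the Zilber Trichotomy has recursive spectrum $\emptyset$, $\{0\}$ or $\omega+1$. We study a case they left open, the finite covers of a pure algebraically closed field. We prove the conjecture for covers which are Zariski geometries and for covers whose relations have rank one. We show that its analogue in Morley rank two is false: every set $\{0,\dots,N\}$ is the spectrum of a finite cover of the plane. The construction rests on a Kolmogorov--Arnold theorem with polynomial inner functions, which we prove in positive characteristic for outer functions of two variables. The same theorem for outer functions of one variable, which we do not prove, would refute the conjecture itself.
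\end{abstract}

\maketitle

\section{Introduction}
\subsection{History and Definitions}

Much of recursive model theory grows out of one question.

\begin{quest}
When one countable model of a theory can be computed, which of the others can?
\end{quest}

A countable structure is \emph{recursively presentable} if it has a copy on $\omega$ with recursive atomic diagram. Suppose that $T$ is uncountably but not countably categorical. Its countable models form a chain $\M_0\prec\M_1\prec\dots\prec\M_\omega$ \cite{BL}, and its \emph{spectrum} is
$$\Spec(T)=\{i\leq\omega \mid \M_i \text{ is recursively presentable}\}.$$

Goncharov \cite{Go} realized the spectrum $\{0\}$ and Kudaibergenov \cite{Ku} realized $\{0,\dots,N\}$, both in infinite signatures. In finite signatures, Herwig, Lempp and Ziegler \cite{HLZ} obtained $\{0\}$, Andrews \cite{An} obtained $\{0,\dots,N\}$, and Andrews and Mermelstein \cite{AMe} obtained $\{0,\dots,N\}\cup\{\omega\}$. The last two papers use Hrushovski amalgamation, so their theories violate the Zilber Trichotomy. The following conjecture says that this is unavoidable.

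\begin{conje}[Andrews--Medvedev \cite{AM}]
Let $T$ be a strongly minimal theory in a finite signature which is disintegrated, or is locally modular, or interprets a pure field. Then $\Spec(T)$ is $\emptyset$, $\{0\}$ or $\omega+1$.
\end{conje}

Andrews and Medvedev proved this for disintegrated theories and for modular groups. They also observed that it holds in the third case if the structure is itself interpretable in the field. They left open the finite covers of groups and of fields, and singled out the non-classical Zariski geometries of Hrushovski and Zilber \cite{HZ}. This paper is about covers of fields.

\subsection{Results and a Forecast}

\begin{deff}
A \emph{cover of $K^e$} is a two-sorted structure $(K,M)$ in a \textbf{finite relational signature}. The sort $K$ is an algebraically closed field. The signature includes the graphs of its addition and multiplication, and the graph of a surjection $\pi:M\to K^e$ whose fibers have bounded finite size. The cover is \emph{pure} if, in every model of its theory, every definable subset of $K^n$ is constructible.
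\end{deff}

The sort $K$ is only a convenience. Let $\pi_1$ be the first coordinate of $\pi$. We may replace each variable of sort $K$ by a variable of sort $M$, read through $\pi_1$, and add the relation $\pi_1(x)=\pi_1(y)$. This gives a one-sorted structure on $M$ with the same spectrum. By the Morley rank and degree of a cover we mean those of $M$.

Our covers have the field and $\pi$ in the signature. By \cite[\S1]{AM}, it would make no difference to ask only that they be $\Delta_1$-definable over constants from the prime model.

A cover of $K$ is \emph{Zariski} if $M$ is a Zariski geometry whose constructible sets are the definable sets, and there is a finite $E\subset K$ such that each map $\pi:(M\smallsetminus\pi^{-1}E)^n\to(K\smallsetminus E)^n$ is closed. By \cite[Theorem B]{HZ}, every ample Zariski geometry has a pure field and a definable map $\pi$ of this kind. (The map given there goes to $\mathbb{P}^1(K)$; redefine it on the fiber over $\infty$.)

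\begin{thm}\label{positive}
Let $T$ be the theory of a pure, strongly minimal cover of $K$.
\begin{enumerate}
\item[(a)] If the cover is Zariski, then $\Spec(T)$ is $\emptyset$ or $\omega+1$.
\item[(b)] If every relation symbol other than $+$ and $\cdot$ has Morley rank at most $1$, then $\Spec(T)$ is $\emptyset$, $\{0\}$ or $\omega+1$.
\end{enumerate}
\end{thm}

Beyond these cases, the problem turns out to involve a relative of Hilbert's thirteenth problem.

\begin{deff}
Let $k$ be algebraically closed and let $g_1,\dots,g_m:k^d\to k^e$ be polynomial maps. A finite set $S\subset k^d$ is \emph{even} for this list if it meets every fiber of every $g_j$ in an even number of points. We say that $k$ \emph{has superpositions in $e$ variables} if some finite list of polynomial maps $k^{e+1}\to k^e$ has no nonempty even set.
\end{deff}

As we recall in Section \ref{super}, this means that every function $k^{e+1}\to\F_2$ has the form $\sum_j f_j\circ g_j$. That is the shape of the Kolmogorov--Arnold theorem \cite{Ko}, with polynomial inner functions and arbitrary outer ones.

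\begin{thm}\label{transfer}
Suppose that some algebraically closed field has superpositions in $e$ variables. Then for each $N\in\omega$ there is a pure cover of $K^e$, of Morley rank $e$ and degree $1$, whose theory is uncountably categorical with spectrum $\{0,\dots,N\}$.
\end{thm}

\begin{thm}\label{twovar}
Every algebraically closed field of characteristic $p$ which is not algebraic over $\F_p$ has superpositions in two variables.
\end{thm}

Together these show that the conclusion of the conjecture fails in Morley rank two, without any exotic geometry.

\begin{cory}\label{ranktwo}
For each $N\in\omega$, the set $\{0,\dots,N\}$ is the spectrum of a pure cover of $K^2$, of Morley rank $2$ and degree $1$.
\end{cory}

For $e=1$ the cover in Theorem \ref{transfer} is strongly minimal and interprets a pure field. Taking $N=1$ gives the following.

\begin{cory}\label{barrier}
Suppose that the Andrews--Medvedev conjecture is true. Then for every algebraically closed field $k$ and all $g_1,\dots,g_m\in k[x,y]$ there is a nonempty even set $S\subset k^2$. In particular, $|g_j(S)|\leq|S|/2$ for all $j$.
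\end{cory}

\textbf{We do not settle the conjecture.} We expect the conclusion of Corollary \ref{barrier} to fail for five generic polynomials of large degree, and so we expect the conjecture to be false. Proposition \ref{evidence} gives some evidence, but it is not a proof. Theorem \ref{positive} also says nothing about signatures in which the field is definable without being $\Delta_1$.

\subsection{Outline, notation and sources}

The rest of this section reduces questions about a cover to questions about its field. Theorems \ref{positive}, \ref{twovar} and \ref{transfer} are proved in Sections \ref{good}, \ref{super} and \ref{construction}.

``Definable'' allows parameters. Constants are treated as unary relations. We write $\F_2[Y]$ for the vector space with basis $Y$, and we identify its elements with finite subsets of $Y$. We use freely that algebraic closures of recursive fields are recursive, and that dimension, containment and irreducibility of constructible sets are decidable over them.

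Several ideas are borrowed. Hrushovski and Zilber \cite{HZ} built their covers by lifting a group action. The description of covers by cocycles goes back to Ahlbrandt and Ziegler \cite{AZ}. Trading infinitely many symbols for an infinitely related group is the idea of \cite{HLZ}, and the group we use is of the type introduced by Stallings \cite{St}. Even sets are a mod $2$ version of the closed paths of approximation theory; see Ismailov \cite{Is}. It is well known that $x^p+ty^p$ is injective on any field of characteristic $p$ in which $t$ is not a $p$th power; see \cite{Po}.

\subsection{Trading a cover for its field}

For $C\subseteq K$, let $M[C]$ be the substructure on $C\cup\pi^{-1}(C^e)$. For a finite tuple $\bar c$ from $K$, let $\tau(\bar c)$ be the isomorphism type of the finite structure $M[\bar c]$, with the entries of $\bar c$ labelled in order. On each $K^n$, the function $\tau$ takes finitely many values, and its level sets are $\emptyset$-definable.

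\begin{lem}\label{lift}
Let $(K,M)$ and $(K',M')$ be covers in the same signature. Every bijection $\sigma:K\to K'$ which preserves $\tau$ extends to an isomorphism.
\end{lem}

\begin{proof}
For finite $C\subset K$, the isomorphisms $M[C]\to M'[\sigma C]$ extending $\sigma|_C$ form a finite nonempty set. These sets form an inverse system under restriction. Take any element of its limit.
\end{proof}

\begin{lem}\label{models}
Suppose that every level set of $\tau$ is constructible over an algebraically closed field $k\subseteq K\cap\acl(\emptyset)$. Then the cover is pure, and $M[K']$ is an elementary substructure whenever $k\subseteq K'\subseteq K$ is algebraically closed. The theory is uncountably categorical, and $\M_i$ is the model whose field has transcendence degree $i$ over $k$.
\end{lem}

\begin{proof}
We may assume that $(K,M)$ is large and saturated. By Lemma \ref{lift}, every field automorphism over $k$ lifts to the cover. It follows that $k=K\cap\acl(\emptyset)$.

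Let $X\subseteq K^n$ be definable over a small elementary substructure. That substructure contains all the fibers over its field $K'$, so it is $M[K']$. A lift of $\sigma\in\Aut(K/K')$ maps $M[K']$ to itself. Hence $\sigma X$ is also definable over $M[K']$. It has the same points in $K'$ as $X$ has, so $\sigma X=X$. By compactness $X$ is constructible over $K'$. This proves purity.

Now let $K'\supseteq k$ be any small algebraically closed subfield. Consider a nonempty subset of $K$ or of $M$ which is definable over $M[K']$. The set itself, or its image under $\pi$, is constructible. It has finitely many conjugates over $K'$, because the parameters do. So it is constructible over $K'$ and has a point in $K'$. By the Tarski--Vaught test, $M[K']$ is elementary.

Finally, by Lemma \ref{lift}, a model is determined by the transcendence degree of its field over $k$.
\end{proof}

Conversely, a pure cover satisfies the hypothesis of Lemma \ref{models} with $k=K\cap\acl(\emptyset)$, since the level sets of $\tau$ have canonical parameters in $K$.

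\begin{lem}\label{recursive}
In a recursive pure cover, $\tau$ is recursive. Conversely, if the field of a cover has a recursive presentation in which $\tau$ is recursive, then the cover is recursively presentable.
\end{lem}

\begin{proof}
The size of the fiber is a constructible function on $K^e$, hence recursive. So in a recursive cover we can find all of $M[\bar c]$.

For the converse, list the field as $c_0,c_1,\dots$. At stage $s$, extend the finite structure built so far to one of type $\tau(c_0,\dots,c_s)$. The union is a recursive cover with the right $\tau$, and Lemma \ref{lift} applies.
\end{proof}

\section{Covers which satisfy the conjecture}\label{good}

In this section we prove Theorem \ref{positive}. In both parts, the task is to find the value of $\tau$ at the generic point of a variety, using only points that exist in the given recursive model.

Throughout, $e=1$ and $k=K\cap\acl(\emptyset)$. Pulling back along $\pi$, we may assume that every symbol other than $+$, $\cdot$ and $\pi$ is a relation on $M$.

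\subsection{Zariski covers}

Fix a Zariski cover, with its finite set $E$. Let $r_0$ bound the arities of the symbols. We use two standard properties of Zariski geometries (\cite[\S\S1--2]{HZ}, \cite{Ma}). Maps whose coordinates are projections or constants are continuous. Also, dimension agrees with Morley rank, so $\overline Y\smallsetminus Y$ has smaller rank than $Y$ for every nonempty definable $Y$.

\begin{lem}\label{parts}
For each $r\leq r_0$ there is a finite partition of $K^r$ into constructible parts $P$ with the following properties.
\begin{enumerate}
\item On $P$, each coordinate either avoids $E$ or is a fixed element of $E$. The size of the fiber over each coordinate is constant, and so are the truth values of $=$, $+$ and $\cdot$ among the coordinates.
\item For each $r$-ary relation $R$ on $M$, including equality, both $R$ and its complement meet $\pi^{-1}P$ in relatively closed sets.
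\end{enumerate}
\end{lem}

\begin{proof}
Purity gives a partition satisfying (1), and both properties survive refinement. Given a part $P$, let $Y$ run over the finitely many sets mentioned in (2). Remove from $P$ the images of the sets $\overline Y\smallsetminus Y$. What remains satisfies (2). What was removed is constructible of smaller dimension, so we finish by induction.
\end{proof}

Say that $\bar c,\bar d\in K^n$ lie in the same \emph{cell} if $(c_{i_1},\dots,c_{i_r})$ and $(d_{i_1},\dots,d_{i_r})$ lie in the same part for all $r\leq r_0$ and all $i_1,\dots,i_r$. The point is that finitely many parts describe the cells for every $n$.

\begin{lem}\label{cells}
The function $\tau$ is constant on each irreducible component of each cell.
\end{lem}

\begin{proof}
Let $W\subseteq K^n$ be such a component, and let $s_i$ be the size of the fiber over the $i$th coordinate. Let $\widetilde W$ be the set of all tuples $(x_{il})_{i\leq n,\,l\leq s_i}$ such that, for some $\bar c\in W$, we have $\pi(x_{il})=c_i$ for all $i$ and $l$.

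The natural map $\widetilde W\to W$ is closed. Indeed, the coordinates lying over $E$ take only finitely many values, so we may fix them. In the other coordinates, we are restricting a closed map to the full preimage of a subset.

By Lemma \ref{parts}(2), the realizations in $\widetilde W$ of a given quantifier-free type in the relations on $M$ form a closed subset of $\widetilde W$. Each level set of $\tau$ on $W$ is the image of such a subset: take the type of a tuple which enumerates the fibers. So finitely many closed level sets partition $W$. Since $W$ is irreducible, there is only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}(a)]
The parts are defined over an algebraically closed field $k'\subseteq K$ of finite transcendence degree. By Lemma \ref{cells}, so are the level sets of $\tau$. Lemma \ref{lift}, applied in a saturated extension, then shows that $k\subseteq k'$. In particular, $k$ has finite transcendence degree.

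Suppose that some model is recursive. In it, $k$ is the algebraic closure of finitely many elements, so it is recursively enumerable. Thus $k$ has a recursive presentation in which $\tau$ is recursive. Extend this to a recursive algebraically closed field containing $k'$ and elements $a_0,a_1,\dots$ which are algebraically independent over $k'$. For $i\leq\omega$, let $K_i$ be the algebraic closure of $k(a_j\mid j<i)$. This is the field of $\M_i$.

Given $\bar c\in K_i^n$, compute its cell $C$. Search for an irreducible variety $W$ over $k$ containing $\bar c$, such that $W\cap C$ is dense in $W$, together with a point $\bar d\in W\cap C\cap k^n$.

The search succeeds. Indeed, $\bar c$ is generic over $k'$ on its locus $W$ over $k$, so $C$ contains a dense open subset of $W$. That subset has a point in $k^n$.

For any $W$ and $\bar d$ found, $W\cap C$ is irreducible, so $\tau(\bar c)=\tau(\bar d)$ by Lemma \ref{cells}. Hence $\tau$ is recursive on $K_i$, and $\M_i$ is recursively presentable by Lemma \ref{recursive}.
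\end{proof}

\subsection{Relations of rank one}

Here no continuity is assumed, and $k$ may have infinite transcendence degree. We use one generic element instead.

\begin{proof}[Proof of Theorem \ref{positive}(b)]
Suppose that a recursive model has a field element $t\notin k$. We show that every model is recursively presentable.

For each relation $R$ on $M$, the closure of $\pi(R)$ is a finite union of points and irreducible curves. These are all defined over an algebraically closed $k_1\subseteq k$ of finite transcendence degree. Let $E\subset k_1$ be the finite set of values of the coordinates which are constant on one of them. Name the elements of $\pi^{-1}E$; this does not change the spectrum.

Given a finite $C\supseteq E$, join two elements of $C\smallsetminus E$ if they occur together in a tuple from $C$ which belongs to some $\pi(R)$. Joined elements are interalgebraic over $k_1$. So each connected component $C'$ has transcendence degree at most $1$ over $k_1$. Apart from the field relations, $M[C]$ is the free amalgam of the structures $M[E\cup C']$ over the rigid structure $M[E]$. Therefore $\tau$ can be computed from the field and from the values of $\tau$ on tuples of transcendence degree at most $1$ over $k_1$.

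On an irreducible curve $W\subseteq K^n$ defined over $k_1$, the function $\tau$ takes a single value $\tau_W$ outside finitely many \emph{exceptional} points. These points lie in $k^n$. We can compute $\tau_W$ in the recursive model by evaluating $\tau$ at a point of $W$ which has $t$ as a coordinate. So we can enumerate the exceptional points of all such curves. We can then enumerate the algebraically closed field $k^*\subseteq k$ generated by $k_1$ and their coordinates.

By the reduction above, every field automorphism over $k^*$ preserves $\tau$. So $k^*=k$ by Lemma \ref{lift}. Thus $k$ has a recursive presentation in which $\tau$ is recursive.

Extend it to a recursive algebraically closed field $K_i$ of transcendence degree $i$ over $k$, in which $k$ is a recursive subset. Consider a tuple from $K_i$ of transcendence degree at most $1$ over $k_1$. If it lies in $k$, we know its value under $\tau$. Otherwise, search for an irreducible curve $W$ over $k_1$ which contains it; the value is then $\tau_W$. Now apply Lemma \ref{recursive}.
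\end{proof}

\section{Polynomial superpositions}\label{super}

In this section we prove Theorem \ref{twovar}. A list $g_1,\dots,g_m:k^d\to k^e$ defines a linear map
$$\Phi:\F_2[k^d]\to\F_2[k^e\times\{1,\dots,m\}],\qquad \Phi(u)=\sum_{j}(g_j(u),j).$$
The kernel of $\Phi$ consists of the even sets. It is zero exactly when the dual map is onto, that is, when every function $k^d\to\F_2$ has the form $\sum_jf_j\circ g_j$.

For each $n$, having no even set of size $n$ is a first-order condition on the coefficients. So the injectivity of $\Phi$ passes to every algebraically closed field containing the coefficients.

\begin{lem}\label{iterate}
Suppose that $k$ has superpositions in $e$ variables. For every $d>e$ there is a list of polynomial maps $k^d\to k^e$ such that $\Phi$ is injective, and every nonzero element of its image involves at least three points of $k^e$.
\end{lem}

\begin{proof}
Suppose that the maps $g_j:k^{e+1}\to k^e$ have no nonempty even set. Then neither do the maps $g_j\times\mathrm{id}:k^d\to k^{d-1}$, as we see by fixing the last $d-e-1$ coordinates. Composing lists corresponds to composing the linear maps, so induction on $d$ gives an injective $\Phi$.

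Now fix three distinct points of $k^e$, and replace each map in the list by its three translates by these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twovar}]
Let $t\in k$ be transcendental over $\F_p$. Consider the following maps of $(x,y,z)$:
\begin{align*}
g_1&=(x,\;y^p+xz^p), & g_2&=(y,\;z^p+yx^p),\\
g_3&=(z,\;x^p+zy^p), & g_4&=(x,\;y^p+tz^p).
\end{align*}
Let $S\subset k^3$ be finite and nonempty. We find a point of $S$ which is alone in its fiber for one of these maps.

Let $F$ be the field generated by $t$ and the coordinates of the points of $S$. It is finitely generated and not algebraic over $\F_p$, so it is not perfect. Since $F^p$ is a subfield, one of the generators lies outside $F^p$.

If $w\in F\smallsetminus F^p$, then $1$ and $w$ are linearly independent over $F^p$. So $(y,z)\mapsto y^p+wz^p$ is injective on $F^2$. If $t\notin F^p$, it follows that $g_4$ is injective on $S$.

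Otherwise some coordinate of some $v\in S$ lies outside $F^p$. By cyclic symmetry we may assume that it is the first coordinate $w$. A point of $S$ with the same image as $v$ under $g_1$ also has first coordinate $w$. By the injectivity just noted, it is equal to $v$.
\end{proof}

This proof needs the first coordinate of $g_1$ in order to remember $w$, and we see no way to do without it. In one variable we have only the following statement, in which the degree grows with the size of the set.

\begin{prop}\label{evidence}
Five generic polynomials in $x,y$ of degree $n$ have no nonempty even set of size at most $n$.
\end{prop}

\begin{proof}
An even set of size $r\leq n$ can be divided, for each of the five polynomials, into pairs on which that polynomial is constant. Fix the $r$ points and the five pairings. Polynomials of degree $n$ take arbitrary values at $r$ points, so the pairings impose $5r/2$ independent linear conditions on the coefficients. The points depend on only $2r$ parameters, and there are finitely many pairings. So the bad coefficients lie in a proper subvariety.
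\end{proof}

\section{From infinitely many relations to a finite cover}\label{construction}

In this section we prove Theorem \ref{transfer}. We first store infinitely many relations in the cycles of one labelled graph, whose vertices lie in a variety of large dimension. We then use superpositions to move the graph into a cover of $K^e$.

\textbf{Setup.} Fix $d\geq1$. Lemma \ref{iterate} gives polynomial maps $g_1,\dots,g_m$ from $(d+9)$-space to $e$-space. Let $k_0$ be a finitely generated field containing their coefficients and a transcendental element. By \cite{Ti}, there are $a,b\in\SL_2(k_0)$ which freely generate a free group. Let $k$ now denote the algebraic closure of $k_0$, and let $K\supseteq k$ be uncountable and algebraically closed.

Let $X_0,X_1,\ldots\subseteq K^d$ be any sets constructible over $k_0$. Put $X_n=\emptyset$ for $n<0$, and let $\chi_n:K^d\to\F_2$ be the characteristic function of $X_n$.

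\subsection{A labelled graph}

In $\SL_2(k_0)\times\SL_2(k_0)$, put
$$\alpha=(a,1),\qquad\beta_0=(b,a),\qquad\beta_1=(b,b),$$
and let $\Gamma$ be the group they generate. For $n\in\mathbb{Z}$, let
$$h_n=\beta_0^n\alpha\beta_0^{-n}=\beta_1^n\alpha\beta_1^{-n}=(b^nab^{-n},1).$$
The $h_n$ freely generate a normal subgroup $H$ of $\Gamma$. Projecting to the second factor shows that $\Gamma/H$ is free on $\beta_0$ and $\beta_1$. Let $\Gamma_i=\langle\alpha,\beta_i\rangle=H\langle\beta_i\rangle$.

The group $\Gamma$ acts freely on $V=\SL_2(K)\times\SL_2(K)\times K^d$ by left multiplication on the first two factors. Write $x(v)\in K^d$ for the last component of $v\in V$. It is constant on orbits.

Our graph has vertex set $V\times\{0,1\}\subset K^{d+9}$. It has five families of edges, each indexed by $v\in V$:
\begin{itemize}
\item the \emph{rung} from $(v,0)$ to $(v,1)$;
\item for $i=0,1$, an edge from $(v,i)$ to $(\alpha v,i)$;
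\item for $i=0,1$, an edge from $(v,i)$ to $(\beta_iv,i)$.
\end{itemize}
A \emph{cycle} is a finite set of edges which meets every vertex an even number of times.

\begin{lem}\label{pairing}
Let $z$ be a cycle, and let $S$ be the set of $v$ whose rung belongs to $z$. Then $S$ is a disjoint union of pairs $\{v,hv\}$ with $h\in H$.
\end{lem}

\begin{proof}
Let $O$ be a $\Gamma_i$-orbit. The only edges leaving $O\times\{i\}$ are rungs, so $|S\cap O|$ is even. We must show the same for $H$-orbits.

Identify the $H$-orbits inside one $\Gamma$-orbit with the elements of the free group $\Gamma/H$. Let $Y$ be the finite set of those which meet $S$ in an odd number of points. Then $Y$ meets each coset $\langle\beta_i\rangle y$ in an even number of points.

Suppose that $Y\neq\emptyset$, and take $y\in Y$ of maximal length. Choose $i$ so that the reduced word $y$ does not begin with $\beta_i^{\pm1}$. Every other element of $\langle\beta_i\rangle y$ is longer than $y$. So this coset meets $Y$ in exactly one point, a contradiction.
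\end{proof}

For $x\in K^d$, let $\theta_x:H\to\F_2$ be the homomorphism with $\theta_x(h_n)=\chi_n(x)$. By choosing a point in each $H$-orbit, we obtain a function $\psi:V\to\F_2$ such that
$$\psi(hv)=\psi(v)+\theta_{x(v)}(h)\qquad\text{for all } h\in H \text{ and } v\in V.$$
Label the rung at $v$ by $\psi(v)$, and label all other edges by $0$. Call this labelling $\phi$, and extend it linearly to finite sets of edges. If the rungs of a cycle $z$ are paired as in Lemma \ref{pairing}, then
\begin{equation}\label{value}
\phi(z)=\sum_{\text{pairs }\{v,hv\}}\theta_{x(v)}(h).
\end{equation}

In particular, let $z_n(v)$ be the sum of the rungs at $v$ and $h_nv$ and, for $i=0,1$, the path from $(v,i)$ to $(h_nv,i)$ spelled by $\beta_i^n\alpha\beta_i^{-n}$. This is a cycle, and
\begin{equation}\label{read}
\phi(z_n(v))=\chi_n(x(v)).
\end{equation}
So although $\phi$ is far from definable, its values on cycles are governed by the sets $X_n$.

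\subsection{The cover}

Let $M=K^e\times\F_2^m$, and let $\pi$ be the projection. For $\xi\in M$, write $\xi(j)$ for the $j$th coordinate of its component in $\F_2^m$. These coordinates will not be part of the structure. The signature consists of the following:
\begin{itemize}
\item the field operations, $\pi$, and names for generators of $k_0$;
\item for each element of $\F_2^m$, the graph of translation by it in the fibers;
\item for each of the five families of edges, one relation $Q(v;\xi_1,\dots,\xi_m;\eta_1,\dots,\eta_m)$.
\end{itemize}
To interpret $Q$, let $\varepsilon$ be the edge of the family indexed by $v\in V$, and let $u,u'$ be its ends. Then $Q$ holds exactly when $\pi(\xi_j)=g_j(u)$ and $\pi(\eta_j)=g_j(u')$ for all $j$, and
$$\sum_j\big(\xi_j(j)+\eta_j(j)\big)=\phi(\varepsilon).$$
Let $T$ be the theory of this cover.

Put $\partial\varepsilon=\Phi(u)+\Phi(u')$, and extend $\partial$ linearly. Since $\Phi$ is injective, \textbf{the kernel of $\partial$ consists exactly of the cycles}. This is where superpositions are needed.

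Given $f:K^e\times\{1,\dots,m\}\to\F_2$, extend it linearly and translate the fiber over each $q\in K^e$ by $(f(q,j))_j$. This carries the cover defined by $\phi$ to the cover defined by $\phi+f\circ\partial$.

An edge is \emph{over} a tuple $\bar c$ if all coordinates of $v$, of the $g_j(u)$ and of the $g_j(u')$ occur in $\bar c$. The \emph{pattern} of $\bar c$ records the equalities, field relations and names which hold of its entries. It also records which tuples of indices describe edges over $\bar c$, together with their points $g_j(u)$ and $g_j(u')$. For each length of $\bar c$ there are finitely many patterns, and each is a constructible condition over $k_0$.

\begin{lem}\label{pattern}
Given the pattern of $\bar c$, the type $\tau(\bar c)$ and the values of $\phi$ on the cycles over $\bar c$ can be computed from each other.
\end{lem}

\begin{proof}
The pattern determines $\partial$ on the edges over $\bar c$. Together with the labels of these edges, it determines $M[\bar c]$.

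Consider the structures given by two labellings. An isomorphism between them which fixes $\bar c$ commutes with the action of $\F_2^m$, so it translates each fiber. Hence the structures are isomorphic over $\bar c$ if and only if the labellings differ by some $f\circ\partial$. By linear algebra, this happens if and only if they agree on the kernel of $\partial$, that is, on the cycles. All of these objects are finite.
\end{proof}

\begin{lem}\label{pure}
Every level set of $\tau$ is constructible over $k_0$.
\end{lem}

\begin{proof}
Fix a pattern, and fix a cycle $z$ described by tuples of indices in that pattern. By Lemma \ref{pattern}, it suffices to show that $\phi(z)$ is a constructible function of $\bar c$.

Choose a pairing of the rungs of $z$, and choose an element of $H$ for each pair. The tuples $\bar c$ for which this choice witnesses Lemma \ref{pairing} form a constructible set over $k_0$. By (\ref{value}), on this set $\phi(z)$ is a fixed finite sum of functions $\chi_n$ applied to entries of $\bar c$.

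These countably many sets cover the realizations of the pattern. Since the field $K$ is saturated, finitely many of them suffice.
\end{proof}

Lemma \ref{models} now applies. So the cover is pure, $T$ is uncountably categorical, and $\M_i\cong M[K_i]$, where $K_i\subset K$ is algebraically closed of transcendence degree $i$ over $k$. In particular, the uncountable model $(K,M)$ is saturated.

\begin{lem}\label{rank}
Every definable $Y\subseteq M$ differs by a finite set from the preimage of a constructible subset of $K^e$. Hence $M$ has Morley rank $e$ and degree $1$.
\end{lem}

\begin{proof}
Suppose that $Y$ is definable over $K\cup\pi^{-1}B$, where $B\subset K^e$ is finite. By purity, it suffices to show that $Y$ contains all or none of the fiber over all but finitely many points $q$.

Let $I$ be the image of $\partial$. Write $L_B=\F_2[B\times\{1,\dots,m\}]$, and define $L_q$ similarly. Call $q\notin B$ \emph{bad} if $L_q\cap(I+L_B)\neq0$.

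If $q\notin B$ is not bad, then every linear functional on $L_q$ extends to a functional $f$ which vanishes on $I+L_B$. Translation by $f$ is an automorphism fixing $K\cup\pi^{-1}B$ pointwise. These automorphisms act transitively on the fiber over $q$, so $Y$ contains all or none of that fiber.

For each bad $q$, choose a nonzero $w_q\in L_q$ and some $w'_q\in L_B$ with $w_q+w'_q\in I$. Suppose that $w'_q=w'_r$ for distinct bad points $q$ and $r$. Then $w_q+w_r$ is a nonzero element of the image of $\Phi$ which involves only two points. This contradicts Lemma \ref{iterate}. Since $L_B$ is finite, there are only finitely many bad points.
\end{proof}

\subsection{The spectrum}

The finite signature of $T$ now does the work of the infinitely many symbols $X_n$.

\begin{prop}\label{same}
The model $\M_i$ is recursively presentable if and only if $K_i$ has a recursive presentation in which the sets $X_n$ are uniformly recursive.
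\end{prop}

\begin{proof}
Suppose that we are given such a presentation of $K_i$. For a tuple $\bar c$, compute its pattern. For each cycle over $\bar c$, search for a pairing as in Lemma \ref{pairing}, and evaluate (\ref{value}). By Lemma \ref{pattern} this computes $\tau(\bar c)$, so Lemma \ref{recursive} applies.

Conversely, suppose that $\M_i$ is recursive. Given $n$ and $x\in K_i^d$, put $v=(1,1,x)$. Compute a tuple $\bar c$ such that all the edges of $z_n(v)$ are over $\bar c$. By Lemmas \ref{recursive} and \ref{pattern} we can compute $\phi(z_n(v))$. By (\ref{read}), this is $\chi_n(x)$.
\end{proof}

It remains to choose the sets $X_n$.

\begin{proof}[Proof of Theorem \ref{transfer}]
Take $d=N+1$. List the nonzero polynomials in $d$ variables over $k_0$ recursively as $P_0,P_1,\dots$. Fix a recursive enumeration of a nonrecursive set $A\subset\omega$. If $n$ enters $A$ at stage $s$, put
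$$X_n=\{x\in K^d\mid P_0(x)P_1(x)\cdots P_s(x)\neq0\}.$$
If $n\notin A$, put $X_n=\emptyset$. Let $T$ be the resulting theory. By Lemmas \ref{models}, \ref{pure} and \ref{rank}, it has all the required properties except perhaps the spectrum.

Suppose that $i\leq N$, and take any recursive presentation of $K_i$. Every $x\in K_i^d$ is algebraically dependent over $k_0$, so we can find the least $s$ with $P_s(x)=0$. Then $x\in X_n$ if and only if $n$ enters $A$ before stage $s$. So the $X_n$ are uniformly recursive.

Suppose that $i>N$. Then some $x\in K_i^d$ is algebraically independent over $k_0$. For this $x$, we have $x\in X_n$ if and only if $n\in A$. So the $X_n$ are not uniformly recursive in any presentation.

By Proposition \ref{same}, $\Spec(T)=\{0,\dots,N\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} G. Ahlbrandt and M. Ziegler, \emph{What's so special about $(\mathbb{Z}/4\mathbb{Z})^\omega$?}, Arch. Math. Logic \textbf{31} (1991), 115--132.

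\bibitem{An} U. Andrews, \emph{New spectra of strongly minimal theories in finite languages}, Ann. Pure Appl. Logic \textbf{162} (2011), 367--372.

\bibitem{AM} U. Andrews and A. Medvedev, \emph{Recursive spectra of strongly minimal theories satisfying the Zilber trichotomy}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2393--2417.

\bibitem{AMe} U. Andrews and O. Mermelstein, \emph{$[0,n]\cup\{\omega\}$ is a spectrum of a non-disintegrated flat strongly minimal model complete theory in a language with finite signature}, arXiv:1908.09387.

\bibitem{BL} J. T. Baldwin and A. H. Lachlan, \emph{On strongly minimal sets}, J. Symbolic Logic \textbf{36} (1971), 79--96.

\bibitem{Go} S. S. Goncharov, \emph{Constructive models of $\aleph_1$-categorical theories}, Mat. Zametki \textbf{23} (1978), 885--888.

\bibitem{HLZ} B. Herwig, S. Lempp and M. Ziegler, \emph{Constructive models of uncountably categorical theories}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3711--3719.

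\bibitem{HZ} E. Hrushovski and B. Zilber, \emph{Zariski geometries}, J. Amer. Math. Soc. \textbf{9} (1996), 1--56.

\bibitem{Is} V. E. Ismailov, \emph{On the representation by linear superpositions}, J. Approx. Theory \textbf{151} (2008), 113--125; arXiv:1501.05268.

\bibitem{Ko} A. N. Kolmogorov, \emph{On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition}, Dokl. Akad. Nauk SSSR \textbf{114} (1957), 953--956.

\bibitem{Ku} K. Zh. Kudaibergenov, \emph{Constructivizable models of undecidable theories}, Sibirsk. Mat. Zh. \textbf{21} (1980), no.~5, 155--158.

\bibitem{Ma} D. Marker, \emph{Zariski geometries}, in Model Theory and Algebraic Geometry, Lecture Notes in Math. 1696, Springer, 1998, 107--128.

\bibitem{Po} B. Poonen, \emph{Multivariable polynomial injections on rational numbers}, Acta Arith. \textbf{145} (2010), 123--127.

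\bibitem{St} J. Stallings, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated}, Amer. J. Math. \textbf{85} (1963), 541--543.

\bibitem{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\end{thebibliography}

\end{document}
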